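\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathrm{fp}\!\int}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large Lower deviations of the rightmost position in a}

\medskip

{\Large branching Brownian motion: expansions to all orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\leftskip=1truecm \rightskip=1truecm \small

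\noindent{\slshape\bfseries Summary.} The probability that the rightmost particle of a branching Brownian motion has a velocity below the typical one was known up to a factor $1+o(1)$. We obtain its complete asymptotic expansion, for every such velocity and in the window around the phase transition. The main step is a proof that the F-KPP front has an expansion to all orders, of the form predicted by Graham.

}

\bigskip

\section{Introduction}
\label{s:intro}

Much of what is known about the rightmost position $X_{\max}(t)$ of a branching Brownian motion (BBM) comes from its relation with travelling waves \cite{KPP,McKean,Bramson78,Bramson83}.

In the model considered here, one particle sits at the origin at time $0$. Particles move as independent Brownian motions of variance $\sigma^2$ per unit time, and each splits in two at rate $1$. The law of $X_{\max}(t)/\sqrt{2\sigma^2}$ does not depend on $\sigma$, so we take $\sigma^2=2$. McKean \cite{McKean} showed that $u(x,t):=\PP(X_{\max}(t)\le x)$ solves the F-KPP equation
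\begin{equation}
 u_t=u_{xx}+u^2-u ,
 \label{FKPP}
\end{equation}
started from the step ${\bf 1}_{\{x\ge0\}}$. By Bramson's theorem \cite{Bramson83}, uniformly in $y$,
\begin{equation}
 u(m(t)+y,\,t)\to F(y),\qquad m(t):=2t-\tfrac32\ln t ,
 \label{Bramson}
\end{equation}
where $F$ increases from $0$ to $1$ and $F''+2F'+F^2-F=0$.

Our subject is the lower deviation probability $\PP(X_{\max}(t)\le 2\alpha t)$ for $\alpha<1$. Put
$$
 \rho:=\sqrt2-1,\qquad \kappa:=\frac{3\rho}{2},\qquad s_*:=\frac{\alpha+\rho}{\sqrt2}\,t,\qquad
 B:=\frac1{2\sqrt2}\int_\R \ee^{-\rho y}F(y)^2\dd y ,
$$
$$
 \Phi(\lambda):=\frac1\lambda+\int_0^\infty\!\!\int_\R \ee^{(1-\lambda^2)s-\lambda y}\,u(y,s)^2\dd y\dd s\qquad(\lambda>\rho).
$$
Derrida and Shi \cite{DS1} proved that this probability decays at exponential rate $2\rho(1-\alpha)$ if $\alpha\ge-\rho$, and $1+\alpha^2$ if $\alpha\le-\rho$. In \cite{DS2} they predicted the prefactors, which are $Bs_*^\kappa$ for $\alpha>-\rho$ and $\Phi(-\alpha)/\sqrt{4\pi t}$ for $\alpha<-\rho$. Chen, He and Mallein \cite{CHM} proved these predictions, and found a prefactor of order $t^{\kappa/2}$ at $\alpha=-\rho$. They also treated moderate deviations, and stated without proof the leading order near $-\rho$. Their estimates hold up to a factor $1+o(1)$, with no rate, and are to our knowledge the sharpest available.

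We obtain all the further terms. The symbol $\simeq$ denotes an asymptotic expansion: for every $N$, each sufficiently long truncation of the right-hand side differs from the left-hand side by $O(t^{-N})$.

\begin{theorem}
\label{t:BBM}
Let $t\to\infty$.

{\rm (i)} Fix $\eta_0\in(0,1)$ and write $\vartheta:=\frac{1-\alpha}{\alpha+\rho}$. Uniformly in $-\rho+\eta_0\le\alpha\le1-t^{\eta_0-1}$,
$$
 \ee^{2\rho(1-\alpha)t}\,\PP(X_{\max}(t)\le2\alpha t)\simeq B\,s_*^{\kappa}\sum_{j\ge0}s_*^{-j/2}\,Q_j(\ln s_*,\vartheta),
$$
where $Q_j(L,\vartheta)$ is a polynomial of total degree at most $j/2$ whose coefficients do not depend on $\alpha$. With $\beta:=\frac34(\frac1{\sqrt2}-5+6\ln2)$ and some constants $c_2$, $c_3$,
\begin{gather*}
 Q_0=1,\qquad Q_1=3\sqrt\pi\,\rho,\qquad Q_2=\kappa\Big(\beta L+\frac{\kappa-1}{8}\,\vartheta\Big)+c_2,\\
 Q_3=3\sqrt\pi\,\rho\,\Big(\kappa-\frac12\Big)\Big(\beta L+\frac{2\kappa-3}{16}\,\vartheta\Big)+c_3 .
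\end{gather*}

{\rm (ii)} For $\alpha=-\rho+b\sqrt{2/t}$, locally uniformly in $b\in\R$,
$$
 \ee^{2\rho(1-\alpha)t}\,\PP(X_{\max}(t)\le2\alpha t)\simeq
 t^{\kappa/2}\sum_{j\ge0}t^{-j/4}R_j(\ln t,b)+\ee^{-2b^2}\sum_{j\ge1}t^{-j/2}S_j(b),
$$
where $S_j$ is a polynomial and $R_j(\cdot,b)$ is a polynomial of degree at most $j/2$. One has
$$
 R_0=B\sqrt{\tfrac2\pi}\int_0^\infty r^{\kappa}\,\ee^{-2(r-b)^2}\dd r,\qquad
 R_1=3\sqrt2\,\rho B\int_0^\infty r^{\kappa-1/2}\,\ee^{-2(r-b)^2}\dd r .
$$

{\rm (iii)} The function $\Phi$ is analytic on $(\rho,\infty)$ and, locally uniformly in $\alpha<-\rho$,
$$
 \ee^{(1+\alpha^2)t}\,\PP(X_{\max}(t)\le2\alpha t)\simeq
 \frac1{\sqrt{4\pi t}}\sum_{j\ge0}\frac{(-1)^j\,\Phi^{(2j)}(-\alpha)}{j!\,(4t)^j}\,.
$$
\end{theorem}

The relative error of the equivalents in \cite{CHM} is therefore exactly of order $t^{-1/2}$ above the transition and $t^{-1/4}$ at the transition. Below it, the error is $O(t^{-1})$.

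Part (iii) is elementary. In (i) and (ii), the dominant events are those where the first branching occurs near time $t-s_*$ and is followed by two ordinary BBMs \cite{DS1,CHM}. An expansion of the probability then calls for an equally precise form of \eqref{Bramson}, and only the first terms of the latter were known. The correction of order $t^{-1/2}$ to $m(t)$ was predicted by Ebert and van Saarloos \cite{EvS} and proved by Nolen, Roquejoffre and Ryzhik \cite{NRR2}. The correction of order $(\ln t)/t$ was predicted by Berestycki, Brunet and Derrida \cite{BBD1,BBD2} and proved by Graham \cite{Graham}, whose error term is $O(t^{-3/2+\eta})$ for any $\eta>0$. Graham also derived formally the shape of the expansion to all orders, and left its proof open. Our second theorem establishes this shape. Let
$$
 \omega(y):=\min(\ee^{y/3},\,\ee^{-3y/4}),\qquad \|f\|:=\sup_y\frac{|f(y)|}{\omega(y)},\qquad \mu:=\frac98\,(5-6\ln2).
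$$

\begin{theorem}
\label{t:front}
Let $u$ solve \eqref{FKPP} with an initial condition that takes values in $[0,1]$ and equals ${\bf 1}_{\{x\ge0\}}$ outside a compact set. Let $F$ be its limit in \eqref{Bramson}. For large $t$, the relations
$$
 u(m(t)+\delta(t)+y,\,t)=F(y)+\frac{Y(y,t)}{t},\qquad Y(0,t)=0,
$$
define $\delta(t)$ and $Y(\cdot,t)$ uniquely, and
$$
 \delta(t)\simeq\sum_{j\ge1}t^{-j/2}\,\delta_j(\ln t),\qquad
 Y(\cdot,t)\simeq\sum_{j\ge0}t^{-j/2}\,Y_j(\cdot,\ln t)\quad\hbox{in the norm }\|\cdot\|.
$$
Here $\delta_j$ and $Y_j$ are polynomials in $\ln t$ of degree at most $j/2$. Both expansions can be differentiated in $t$ any number of times. For some constant $c$,
\begin{equation}
 \delta(t)=-\frac{3\sqrt\pi}{\sqrt t}+\frac{\mu\ln t+c}{t}-\sqrt\pi\,\mu\,\frac{\ln t}{t^{3/2}}+O(t^{-3/2}).
 \label{delta}
\end{equation}
\end{theorem}

The proof does not use the results of \cite{NRR2,Graham}. It starts from an exact integral identity of Berestycki, Brunet and Derrida \cite{BBD2}, who found corrections to $m(t)$ by inserting an ansatz in it and cancelling singularities. Brunet \cite{Brunet} used the identity rigorously, with Graham's theorem as an input. What is new here is the proof that the identity forces an expansion to exist. We show that each time derivative of the front gains a factor $1/t$. This allows us to read the identity as an equation between Fourier transforms in time, and to invert it one order after another.

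Section \ref{s:reg} contains the bounds on time derivatives. Theorem \ref{t:front} is proved in Sections \ref{s:front} and \ref{s:coef}, and Theorem \ref{t:BBM} in Section \ref{s:dev}. Section \ref{s:concl} collects a few comments.

\section{Time derivatives}
\label{s:reg}

Until the end of Section \ref{s:coef}, $u$ is as in Theorem \ref{t:front}. Constants $C$ and $c$ may change from line to line, and may depend on orders of differentiation. For $t\ge1$, let $U(y,t):=u(m(t)+y,t)$ and $H:=1-U$. Then
\begin{equation}
 H_t=H_{yy}+(2-a)H_y+H-H^2,\qquad a=a(t):=\frac3{2t}.
 \label{H}
\end{equation}

We use the maximum principle, interior estimates for parabolic equations \cite{LSU}, and three classical facts.
\begin{itemize}
\item The convergence \eqref{Bramson} holds for our initial conditions, the wave $F$ depending on them through a translation \cite{Bramson83,NRR1}.
\item Both $F'$ and $F(1-F)$ are bounded above and below by positive multiples of $\ee^{\rho y}$ for $y\le0$, and of $(1+y)\ee^{-y}$ for $y\ge0$ \cite{KPP,Bramson83}.
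\item The solution started from the step is steeper than the wave \cite{KPP,McKean,Bramson83}: if $u(x_t,t)=F(y_0)=\frac12$, then $u(x_t+y,t)\le F(y_0+y)$ for $y\le0$, and the reverse inequality holds for $y\ge0$.
\end{itemize}
Since $x_t-m(t)$ is bounded, and our initial condition lies between two translates of the step, it follows that for $t\ge1$,
\begin{equation}
 U(y,t)\le C\ee^{\rho y}\quad(y\le0),\qquad H(y,t)\le C(1+y)\ee^{-y}\quad(y\ge0).
 \label{tails}
\end{equation}

Let $\omega_0(y):=\ee^{y/3}$ for $y\le0$ and $\omega_0(y):=(1+y)\ee^{-y}$ for $y\ge0$. Note that $\omega_0\le C\omega$ and $\frac13<\rho$.

\begin{lemma}
\label{l:reg}
If $k+l\ge1$, then $|\partial_t^k\partial_y^lH(y,t)|\le C\,t^{-k}\omega_0(y)$ for all $t\ge2$ and $y\in\R$.
\end{lemma}

\pf By interior estimates on cylinders of unit size, all derivatives of $H$ are bounded for $t\ge\frac32$. The equations $H_t=H_{yy}+(2-a)H_y+UH$ and $U_t=U_{yy}+(2-a)U_y-HU$ can thus be viewed as linear equations with smooth bounded coefficients. The same estimates and \eqref{tails} give
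\begin{equation}
 |\partial_t^k\partial_y^lH|\le C\omega_0\qquad(k+l\ge1,\ t\ge2).
 \label{crude}
\end{equation}
This settles the case $k=0$, and all $k$ on bounded time intervals.

Let $k\ge1$, and assume the lemma for smaller $k$ and all $l$. The function $H_k:=\partial_t^kH$ satisfies
\begin{gather}
 \partial_tH_k=\partial_y^2H_k+(2-a)\,\partial_yH_k+(1-2H)H_k+E,
 \label{Hk}\\
 E:=-\sum_{j=1}^k\binom kj a^{(j)}\,\partial_yH_{k-j}-\sum_{j=1}^{k-1}\binom kj H_jH_{k-j}.
 \nonumber
\end{gather}
By the induction hypothesis, $|\partial_y^lE|\le Ct^{-k}(\omega_0/t+\omega_0^2)$ for every $l$. It is enough to prove $|H_k|\le Ct^{-k}\omega_0$. The bounds for $l=1,2,\dots$ then follow in turn from the interior gradient estimate on unit cylinders, applied to \eqref{Hk} and its $y$-derivatives. As in \cite{HNRR,NRR1}, we work with $v:=\ee^yH$ and treat the diffusive zone separately. Set $z:=\partial_t^kv=\ee^yH_k$.

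\medskip
\noindent{\it The zone $y\ge c_0\sqrt t$, for any fixed $c_0>0$.} We have $v_t=v_{yy}-a(v_y-v)-\ee^{-y}v^2$. Given $T\ge2$ and $y_1\ge c_0\sqrt T$, let $V(\xi,\tau):=v(y_1+\xi\sqrt T,\,T\tau)/y_1$ for $|\xi|\le c_0/2$ and $\frac12\le\tau\le2$. This function is bounded by \eqref{tails}, and
$$
 V_\tau=V_{\xi\xi}-\frac3{2\tau}\big(T^{-1/2}V_\xi-V\big)-Ty_1\ee^{-y_1-\xi\sqrt T}\,V^2 .
$$
As $y_1+\xi\sqrt T\ge y_1/2$, the coefficients and all their derivatives are bounded uniformly in $T$ and $y_1$. Hence $|\partial_\tau^kV(0,1)|\le C$, that is,
\begin{equation}
 |z(y,t)|\le Ct^{-k}y\qquad\hbox{for }y\ge c_0\sqrt t .
 \label{outer}
\end{equation}

\noindent{\it The zone $y\le c_0\sqrt t$, for small $c_0$.} Put $g(y):=\min(\ee^{4y/3},\ee^{-y/2})$, $y_+:=\max(y,0)$ and
$$
 \cP w:=w_t-w_{yy}+a(w_y-w)+2Hw .
$$
Then $\cP z=\ee^yE$. Since $\ee^y\omega_0\le C(g+y_+)$ and $\ee^y\omega_0^2\le Cg$,
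\begin{equation}
 |\cP z|\le Ct^{-k}(g+y_+/t).
 \label{Pz}
\end{equation}

We construct a barrier. The function $\Theta:=\ee^yF'$ solves $\Theta''=2(1-F)\Theta$. It is of order $\ee^{\sqrt2y}$ for $y\le0$ and of order $1+y$ for $y\ge0$. Therefore
$$
 q(y):=\Theta(y)\Big(1+\int_y^\infty\frac{\dd x}{\Theta(x)^2}\int_{-\infty}^x\Theta(r)g(r)\dd r\Big)
$$
solves $-q''+2(1-F)q=g$. Because $\frac43<\sqrt2$, it lies between two positive multiples of $\ee^y\omega_0$. The equation shows that $q''$, and hence $q'$, is $O(\ee^y\omega_0)$. By \eqref{Bramson} and \eqref{tails}, $\sup_y|F-U|\,q/g\to0$. So there is $K\ge1$ such that for large $t$,
$$
 t^k\,\cP(t^{-k}q)=g+2(F-U)q-\frac kt\,q+a(q'-q)\ \ge\ \frac34\,g-\frac{Ky_+}t .
$$
For $y\le\sqrt t$ and large $t$, we also have, using \eqref{tails},
$$
 t^k\,\cP(-t^{-k-1}y_+^3)\ \ge\ \frac{6y_+}t-\frac{9y_+^2}{2t^2}-\frac{2Hy_+^3}t\ \ge\ \frac{5y_+-Cg}t .
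$$
Let $\bar z:=t^{-k}(q-Ky_+^3/t)$. If $c_0$ is small and $t_1$ is large, then on $\{t\ge t_1,\ y\le c_0\sqrt t\}$,
$$
 \tfrac12\,t^{-k}q\le\bar z\le t^{-k}q,\qquad \cP\bar z\ge\tfrac12\,t^{-k}(g+y_+/t).
$$
By \eqref{crude} and \eqref{outer}, $|z|\le C\bar z$ on the parabolic boundary of this domain. By \eqref{Pz}, $|\cP z|\le C\,\cP\bar z$ inside. Both $z$ and $\bar z$ are bounded in the domain on bounded time intervals, so the maximum principle gives $|z|\le C\bar z\le Ct^{-k}\ee^y\omega_0$ there. Together with \eqref{outer}, this is the required bound. \epf

\section{Expansion of the front}
\label{s:front}

In this section we prove that $\delta$ and $Y$ have expansions. The degrees of the polynomials are left to Section \ref{s:coef}.

We consider smooth functions of large $t$ with values in a Banach space, and write $D:=t\partial_t$. For an integer $n\ge0$, let $\cS_n$ be the class of $f$ such that
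$$
 D^kf(t)=O(t^{-n/2+\eta})\qquad\hbox{for all }k\ge0\hbox{ and }\eta>0 .
$$
Let $\cA_n$ consist of the sums of an element of $\cS_n$ and of finitely many terms $t^{-j/2}(\ln t)^k\,e$, where $j,k\ge0$ are integers and $e$ is a constant vector. Thus $\cA_0=\cS_0$. An element of $\cA_\infty:=\bigcap_n\cA_n$ has a unique expansion $\sum_jt^{-j/2}P_j(\ln t)$ with polynomial $P_j$, which can be differentiated term by term.

The class $\cA_n$ is stable under $D$ and under bounded linear and bilinear maps, and $t^{-1/2}\cA_n\subset\cA_{n+1}$. If a real $f\in\cA_n$ has a finite limit $f_\infty$, and $\Xi$ is smooth near $f_\infty$, then $\Xi(f)\in\cA_n$. For $n=0$ this is the chain rule. For $n\ge1$ it follows from Taylor's formula, since then $f-f_\infty\in\cS_1$.

\subsection*{The shape in terms of the position}

By \eqref{Bramson} and Lemma \ref{l:reg}, $U\to F$ and $U_y\to F'$ uniformly in $y$. So for large $t$ the equation $U(\delta(t),t)=F(0)$ has a unique solution, and $\delta(t)\to0$. As a function of $(y,\ln t)$, $U$ has bounded derivatives of all orders. By implicit differentiation, every $D^k\delta$ is bounded. The function $W(y,t):=U(y+\delta(t),t)-F(y)=Y(y,t)/t$ therefore satisfies
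\begin{equation}
 W(0,t)=0,\qquad \sup_y|W|\to0,\qquad |D^k\partial_y^lW|\le C\omega\quad(k,l\ge0).
 \label{Wb}
\end{equation}
Its equation is
\begin{equation}
 W_{yy}+2W_y+(2F-1)W=\frac1t\Big(DW+\big(\tfrac32-D\delta\big)(F'+W_y)\Big)-W^2 .
 \label{W}
\end{equation}

Let $X$ be the space of continuous $f$ with $\|f\|<\infty$, and $X^1$ the space of $f$ with $f,f'\in X$. Define
$$
 \cG f(y):=F'(y)\int_0^y\Big(\frac{\ee^{-2x}}{F'(x)^2}\int_{-\infty}^x\ee^{2r}F'(r)f(r)\dd r\Big)\dd x .
$$
The quantity in brackets is at most $C\|f\|\,\omega(x)/F'(x)$ in absolute value. The ratio $\omega/F'$ is of order $\ee^{(1/3-\rho)x}$ for $x\le0$ and $\ee^{x/4}/(1+x)$ for $x\ge0$, so its integral from $0$ to $y$ is $O(\omega(y)/F'(y))$. Since $|F''|\le CF'$, the operator $\cG$ is bounded from $X$ to $X^1$.

The left-hand side of \eqref{W} equals $(\ee^{2y}F')^{-1}\partial_y[\ee^{2y}F'^2\,\partial_y(W/F')]$, and the expression in square brackets tends to $0$ as $y\to-\infty$. Hence $W$ is the image under $\cG$ of the right-hand side of \eqref{W}. Applying $D^k$ and using \eqref{Wb}, we get
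$$
 \|D^kW\|_{X^1}\le\frac Ct+C\,\|D^kW\|\,\sup_y|W|+C\sum_{0<j<k}\|D^jW\|\,\|D^{k-j}W\| .
$$
For large $t$ the middle term is absorbed on the left. By induction on $k$, $\|D^kW\|_{X^1}=O(1/t)$. From now on $Y=tW$ is regarded as a function with values in $X^1$. We have shown that $\delta,Y\in\cA_0$, and that
\begin{equation}
 Y=\big(\tfrac32-D\delta\big)\,\cG F'+\frac1t\,\cG\Big[DY-Y+\big(\tfrac32-D\delta\big)Y_y-Y^2\Big].
 \label{Y}
\end{equation}

\subsection*{The integral identity}

Let $\cH$ be the Banach algebra of bounded holomorphic functions on the disc $|\eps|<\frac14$, and let
$$
 \varphi(\eps,t):=\int_\R\ee^{(1-\eps)y}H(y,t)^2\dd y .
$$
By \eqref{tails}, $\varphi(\cdot,t)$ is bounded in $\cH$ for $t\ge1$. For large $t$,
\begin{equation}
 \varphi(\eps,t)=\ee^{(1-\eps)\delta(t)}\,I(\eps,t),\qquad
 I(\eps,t):=\int_\R\ee^{(1-\eps)y}\Big(1-F(y)-\frac{Y(y,t)}t\Big)^2\dd y .
 \label{phi}
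\end{equation}
Expanding the square gives $I=\varphi_0+t^{-1}I_1(Y)+t^{-2}I_2(Y,Y)$. Here $\varphi_0\in\cH$ satisfies $\varphi_0(0)>0$, and $I_1$, $I_2$ are bounded linear and bilinear maps from $X$ to $\cH$.

The next lemma is the identity of \cite{BBD2}. We repeat its short proof because we need complex values of $\eps$.

\begin{lemma}
\label{l:BBD}
There is a function $A$, holomorphic for $|\eps|<1$, such that
\begin{equation}
 \int_1^\infty\ee^{-\eps^2t}\,t^{-\frac32(1-\eps)}\,\varphi(\eps,t)\dd t=A(\eps)
 \qquad\hbox{if }0<|\eps|<\tfrac14,\ \ |\arg\eps|\le\tfrac\pi4 .
 \label{BBD}
\end{equation}
\end{lemma}

\pf Let $r:=1-\eps$. The function $h:=1-u$ solves $h_t=h_{xx}+h-h^2$, and has a Gaussian tail at $+\infty$ on bounded time intervals. Integrating Duhamel's formula against $\ee^{rx}$ gives
$$
 \ee^{-(1+r^2)t}\int\ee^{rx}h(x,t)\dd x=\int\ee^{rx}h(x,0)\dd x-\int_0^t\ee^{-(1+r^2)s}\int\ee^{rx}h(x,s)^2\dd x\dd s .
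$$
Now $rm(t)-(1+r^2)t=-\eps^2t-\frac32(1-\eps)\ln t$, and ${\rm Re}\,\eps^2\ge0$. Since $0<{\rm Re}\,r<1$, \eqref{tails} shows that $\int\ee^{ry}H(y,t)\dd y$ is bounded in $t$. So the left-hand side tends to $0$. We obtain \eqref{BBD}, where $A$ is the first term on the right minus the part $s\le1$ of the double integral. \epf

For $\arg\eps=\frac\pi4$, the integral in \eqref{BBD} is a Fourier integral. We invert it with the following form of a classical correspondence (see \cite{Wong} for results of this kind).

\begin{lemma}
\label{l:Fourier}
Let $g:\R\to\R$ be smooth and zero on $(-\infty,1]$, with $t^{3/2}g\in\cS_0$. Put $\widehat g(\tau):=\int\ee^{-\ii\tau t}g(t)\dd t$ and $\widetilde g(T):=\widehat g(1/T)$. For every $n\ge0$,
$$
 t^{3/2}g\in\cA_n\quad\Longleftrightarrow\quad\widetilde g\in\cA_{n+1}.
$$
\end{lemma}

\pf Write $b:=\frac{n+1}2$ and $D_\tau:=\tau\partial_\tau$. The Fourier transform exchanges $D$ and $-1-D_\tau$.

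Suppose $t^{3/2}g\in\cA_n$. By linearity there are two cases. In the first, $g=t^{-p}(\ln t)^k$ for large $t$, with $p\in\{\frac32,2,\frac52,\dots\}$. Then $(D+p)^{k+1}g$ has compact support, so $(D_\tau+1-p)^{k+1}\widehat g$ is entire. Solving this equation by power series, we see that for $\tau>0$, $\widehat g$ is an entire function plus $\tau^{p-1}$ times a polynomial in $\ln\tau$. Hence $\widetilde g\in\cA_\infty$.

In the second case, $g\in\cS_{n+3}$. Let $l$ be the largest integer strictly below $b$, and let $e(x)$ be $\ee^{-\ii x}$ minus its Taylor polynomial of degree $l$. Then $|e(x)|\le C|x|^{b'}$ for every $b'\in(l,b)$. Up to a polynomial, $\widehat g(\tau)$ equals $\int e(\tau t)g(t)\dd t$, and
$$
 D_\tau^k\int e(\tau t)\,g(t)\dd t=\int e(\tau t)\,(-1-D)^kg(t)\dd t=O(\tau^{b'}).
$$
So $\widetilde g\in\cA_{n+1}$.

Conversely, suppose $\widetilde g\in\cA_{n+1}$. Each $\tau^lD_\tau^k\widehat g$ is the Fourier transform of an integrable function. Thus $\widehat g$ and its derivatives decrease rapidly at infinity, and $g(t)=\frac1\pi{\rm Re}\int_0^\infty\ee^{\ii t\tau}\widehat g(\tau)\dd\tau$. Inserting in this integral a smooth compactly supported cutoff $\zeta(\tau)$, equal to $1$ near $0$, changes it by a Schwartz function. It remains to study $\phi(t):=\int_0^\infty\ee^{\ii t\tau}R(\tau)\dd\tau$ for two kinds of $R$ with bounded support.

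If $R=\zeta\,\tau^{j/2}(\ln\tau)^k$, then $(D+1+\frac j2)^{k+1}\phi$ is a Schwartz function. So $\phi$ is $t^{-1-j/2}$ times a polynomial in $\ln t$, up to an element of $\bigcap_N\cS_N$.

If $D_\tau^kR=O(\tau^{b'})$ for all $k$ and all $b'\in(0,b)$, we bound the integral directly on $\tau\le1/t$, and integrate by parts more than $b+1$ times on $\tau\ge1/t$. This gives $\phi=O(t^{-1-b'})$. The same applies to $D^k\phi$, so $\phi\in\cS_{n+3}$.

Finally, the terms with $j=0$ add up to zero in $g$, since $t^{3/2}g\in\cS_0$. Hence $t^{3/2}g\in\cA_n$. \epf

\subsection*{The induction}

\begin{lemma}
\label{l:step}
If $\delta,Y\in\cA_n$, then $\delta,Y\in\cA_{n+1}$.
\end{lemma}

\pf By \eqref{phi}, $I\in\cA_{n+2}$ and $\varphi\in\cA_n$, as functions with values in $\cH$. Take $t_0$ large, and a smooth $\chi$ equal to $0$ on $(-\infty,t_0]$ and to $1$ on $[t_0+1,\infty)$. With $N:=n+2$, Taylor's formula in $\eps$ reads
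$$
 \chi(t)\,t^{-\frac32(1-\eps)}\varphi(\eps,t)=\sum_{l<N}\eps^l g_l(t)+\eps^NG(\eps,t).
$$
The $g_l$ are real, $t^{3/2}g_l\in\cA_n$, and $t^{3/2}g_0=\chi\,\varphi(0,\cdot)$. On the disc, ${\rm Re}\,\frac32(1-\eps)>\frac98$. So $D^k$ of the left-hand side is $O(t^{-10/9})$ in $\cH$, and by Cauchy's estimates so is $D^kG$. Let $J(\eps,\tau):=\int\ee^{-\ii\tau t}G(\eps,t)\dd t$. Then each $D_\tau^kJ$ is bounded in $\cH$, uniformly in $\tau>0$.

Inserting $\chi$ in \eqref{BBD} replaces $A$ by another function $A_1$ holomorphic near $0$. We choose $\eps=\ee^{\ii\pi/4}T^{-1/2}$, so that $\eps^2=\ii/T$, and find
$$
 \widetilde g_0(T)=A_1(\eps)-\sum_{1\le l<N}\eps^l\,\widetilde g_l(T)-\eps^NJ(\eps,1/T).
$$
Consider the right-hand side as a function of $T$. The first term is in $\cA_\infty$. By Lemma \ref{l:Fourier}, $\widetilde g_l\in\cA_{n+1}$, so the sum is in $\cA_{n+2}$. On $J(\eps,1/T)$, the operator $T\partial_T$ acts as $-\frac12\eps\partial_\eps-D_\tau$, so the last term is in $\cS_{n+2}$. Thus $\widetilde g_0\in\cA_{n+2}$. The converse part of Lemma \ref{l:Fourier} now gives $\varphi(0,\cdot)\in\cA_{n+1}$.

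Both $\varphi(0,t)$ and $I(0,t)$ tend to $\varphi_0(0)>0$. Hence $\delta=\ln\varphi(0,\cdot)-\ln I(0,\cdot)\in\cA_{n+1}$. By \eqref{Y}, $Y\in\cA_{n+1}$ as well. \epf

Since $\delta,Y\in\cA_0$, we conclude that $\delta$, $Y$ and $\varphi$ belong to $\cA_\infty$. The expansion of $\delta$ starts at $j=1$ because $\delta\to0$.

\section{Coefficients}
\label{s:coef}

Now that the expansion is known to exist, the cancellation of singularities proposed in \cite{BBD2} can be carried out rigorously, and at all orders at once. Write $\varphi(\eps,t)\simeq\sum_jt^{-j/2}\varphi_j(\eps,\ln t)$, and set
$$
 \Gamma_j(z):=z\,\Gamma\Big(z-\frac{j+1}2\Big).
$$
This function is holomorphic for $|z|<\frac12$. At $z=0$ it is non-zero if $j$ is odd, and has a simple zero if $j$ is even. It acts on polynomials in $L$ by $\Gamma_j(z+\partial_L):=\sum_k\Gamma_j^{(k)}(z)\,\partial_L^k/k!$.

\begin{lemma}
\label{l:rec}
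As a formal power series in $\eps$ whose coefficients are polynomials in $L$,
\begin{equation}
 \sum_{j\ge0}\eps^j\,\Gamma_j\big(\tfrac32\eps+\partial_L\big)\,\varphi_j(\eps,L)=0 .
 \label{rec}
\end{equation}
\end{lemma}

\pf Let $0<\eps\le\frac18$, $L:=-2\ln\eps$ and $w:=z-\frac{j+1}2$. By the series for the incomplete Gamma function,
$$
 \int_1^\infty\ee^{-\eps^2t}\,t^{w-1}\dd t=\Gamma(w)\,\eps^{-2w}-\sum_{n\ge0}\frac{(-\eps^2)^n}{n!\,(n+w)}
 =\eps^{j+1}\,\Gamma_j(z)\int_0^L\ee^{z\ell}\dd\ell+B_j(\eps,z),
$$
where $B_j:=\eps^{j+1}\Gamma(w)-\sum_n\frac{(-\eps^2)^n}{n!\,(n+w)}$. This function is holomorphic for $|z|<\frac12$ and all $\eps$: when $j$ is odd, the pole of $\eps^{j+1}\Gamma(w)$ at $z=0$ cancels that of the term $n=\frac{j+1}2$. Differentiation in $z$ produces powers of $\ln t$, and for a polynomial $P$,
$$
 P(\partial_z)\big[\Gamma_j(z)\ee^{z\ell}\big]=\ee^{z\ell}\,\Gamma_j(z+\partial_\ell)P(\ell).
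$$
We take $P=\varphi_j(\eps,\cdot)$, and then $z=\frac32\eps$. Up to a function holomorphic at $\eps=0$, the terms $j<N$ of the expansion of $\varphi$ therefore contribute to \eqref{BBD} the quantity
\begin{equation}
 \int_0^L\ee^{3\eps\ell/2}\sum_{j<N}\eps^{j+1}\,\Gamma_j\big(\tfrac32\eps+\partial_\ell\big)\varphi_j(\eps,\ell)\dd\ell .
 \label{sing}
\end{equation}
Take $N=2M+2$. The remainder of $\varphi$ is $O(t^{-M})$ in $\cH$. Its contribution to \eqref{BBD} is of class $C^M$ on $[0,\frac18]$, as each derivative in $\eps$ costs at most a factor $Ct$. So \eqref{sing} is a polynomial in $\eps$ plus $O(\eps^M)$.

On the other hand, \eqref{sing} equals $\sum_{n<M}\eps^nP_n(L)+O(\eps^{M-1/2})$, where the $P_n$ are polynomials with $P_n(0)=0$. Letting $\eps\to0$, we see successively that each $P_n$ is constant, hence zero. As $M$ is arbitrary, the formal series \eqref{sing} with $N=\infty$ vanishes. We differentiate it in $L$ and divide by $\eps\,\ee^{3\eps L/2}$. \epf

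We can now bound the degrees. Let $n\ge1$, and suppose that $\deg\delta_j\le j/2$ for $j<n$. Bounds of this form are preserved by products and by $D$. Equation \eqref{Y} expresses $Y_j$ in terms of the $\delta_i$ with $i\le j$ and the $Y_i$ with $i\le j-2$. So $\deg Y_j\le j/2$ for $j<n$. By \eqref{phi},
$$
 \deg\varphi_j\le\frac j2\quad(j<n),\qquad \deg\big(\varphi_n(0,\cdot)-\varphi_0(0)\,\delta_n\big)\le\frac n2 .
$$
The coefficient of $\eps^n$ in \eqref{rec} shows that $\Gamma_n(\partial_L)\varphi_n(0,L)$ has degree at most $\lfloor\frac{n-1}2\rfloor$. The operator $\Gamma_n(\partial_L)$ preserves the degree if $n$ is odd, and lowers it by exactly one if $n$ is even. In both cases $\deg\varphi_n(0,\cdot)\le n/2$, and so $\deg\delta_n\le n/2$.

It remains to prove \eqref{delta}. We may divide \eqref{rec} by $\varphi_0(\eps)$. Primes denoting derivatives in $L$, and $Y_0$, $Y_1$ being free of $L$, \eqref{phi} gives
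$$
 \frac{\varphi_1}{\varphi_0}=(1-\eps)\delta_1,\qquad \frac{\varphi_2'}{\varphi_0}=(1-\eps)\delta_2',\qquad
 \frac{\varphi_3'}{\varphi_0}\Big|_{\eps=0}=\delta_3'+\delta_1\delta_2' .
$$
With $\gamma$ the Euler constant,
\begin{align*}
 \Gamma_0(z)&=-2\sqrt\pi\,z\,\big(1+(2-\gamma-2\ln2)z+\cdots\big), & \Gamma_2(z)&=\tfrac43\sqrt\pi\,z+\cdots,\\
 \Gamma_1(z)&=-1-(1-\gamma)z+\cdots, & \Gamma_3(z)&=\tfrac12+\cdots.
\end{align*}
The coefficients of $\eps$, $\eps^2$ and $\eps^3L$ in \eqref{rec} yield, respectively,
\begin{gather*}
 -3\sqrt\pi-\delta_1=0,\\
 -\tfrac92\sqrt\pi\,(2-\gamma-2\ln2)-\tfrac12(1-3\gamma)\,\delta_1+\tfrac43\sqrt\pi\,\delta_2'=0,\\
 2\sqrt\pi\,\delta_2'+\tfrac12(\delta_3'+\delta_1\delta_2')=0 .
\end{gather*}
Thus $\delta_1=-3\sqrt\pi$, $\delta_2'=\mu$ and $\delta_3'=-\sqrt\pi\,\mu$. The first two values agree with \cite{NRR2,Graham}. This completes the proof of Theorem \ref{t:front}.

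\section{Lower deviations}
\label{s:dev}

We return to $u(x,t)=\PP(X_{\max}(t)\le x)$. Let $p_\tau(z):=(4\pi\tau)^{-1/2}\ee^{-z^2/(4\tau)}$. As in \cite{DS1,DS2,CHM}, we decompose at the first branching:
$$
 u(x,t)=\ee^{-t}\int_0^\infty p_t(x-y)\dd y+\int_0^t\!\!\int_\R\ee^{-(t-s)}p_{t-s}(x-y)\,u(y,s)^2\dd y\dd s .
$$
For $\lambda>0$, let $\nu_\lambda$ be the sum of the measure $\ee^{-\lambda y}{\bf 1}_{\{y>0\}}\dd y$ on the line $s=0$ and of the measure $\ee^{(1-\lambda^2)s-\lambda y}u(y,s)^2\dd y\dd s$ on $s>0$. Since $p_\tau(z)=\ee^{\lambda z+\lambda^2\tau}p_\tau(z+2\lambda\tau)$,
\begin{equation}
 u(x,t)=\ee^{\lambda x+(\lambda^2-1)t}\int_{\{s<t\}}p_{t-s}(x+2\lambda t-y-2\lambda s)\dd\nu_\lambda .
 \label{tilt}
\end{equation}
A quantity will be called {\it negligible} if it is $O(t^{-N})$ for every $N$.

For parts (i) and (ii) we take $\lambda=\rho$, for which $1-\rho^2=2\rho$, and use the variable $\xi:=y-2s$. Then \eqref{tilt} becomes
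\begin{equation}
 Z:=\ee^{2\rho(1-\alpha)t}\,u(2\alpha t,t)=\int_{\{s<t\}}p_{t-s}\big(2\sqrt2(s_*-s)-\xi\big)\dd\nu_\rho ,
 \label{Z}
\end{equation}
and on $s>0$ the density of $\nu_\rho$ is $f(\xi,s):=\ee^{-\rho\xi}u(2s+\xi,s)^2$.

For $s\ge1$ we have $f=s^\kappa\ee^{-\rho w}U(w,s)^2$ with $w=\xi+\frac32\ln s$. Since $\frac23-\rho>\frac14$, Lemma \ref{l:reg} and \eqref{tails} give $|\partial_s^nf|\le Cs^{\kappa-n}\ee^{-|w|/4}$ for $s\ge2$. As $\kappa+\frac38<1$,
\begin{equation}
 |\partial_s^nf(\xi,s)|\le C(1+s)^{1-n}\,\ee^{-|\xi|/4}\qquad(s\ge2).
 \label{fb}
\end{equation}
For $n=0$ this also holds when $s<2$, because $u(y,s)\le\int_{-\infty}^yp_s$.

We shall need the moments $f_l(s):=\int\xi^lf(\xi,s)\dd\xi$. For large $s$,
$$
 f_l(s)=s^\kappa\,\ee^{-\rho\delta(s)}\int_\R\Big(y+\delta(s)-\frac32\ln s\Big)^l\,\ee^{-\rho y}\Big(F(y)+\frac{Y(y,s)}s\Big)^2\dd y .
$$
The function $\ee^{-\rho y}(F+\omega)^2$ decays exponentially at both ends. So Theorem \ref{t:front} gives
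\begin{equation}
 f_l(s)\simeq\sum_{j\ge0}s^{\kappa-j/2}P_{l,j}(\ln s),\qquad \deg P_{l,j}\le l+\frac j2 ,
 \label{fl}
\end{equation}
and this expansion can be differentiated term by term. By \eqref{delta}, with constants $c$, $c'$, $c''$,
\begin{align}
 \frac{f_0(s)}{2\sqrt2\,Bs^\kappa}&=1+\frac{3\sqrt\pi\rho}{\sqrt s}+\frac{c-\rho\mu\ln s}s+\sqrt\pi\rho(1-3\rho)\mu\,\frac{\ln s}{s^{3/2}}+O(s^{-3/2}),
 \label{f0}\\
 f_1(s)&=-\tfrac32(\ln s)f_0(s)+s^\kappa\Big(c'+\frac{c''}{\sqrt s}+O\Big(\frac{\ln s}s\Big)\Big).
 \label{f1}
\end{align}

Fix $\eta\in(0,\frac18]$, and let $\Omega:=\{|\xi|\le t^\eta,\ |s-s_*|\le t^{5/8}\}$. By \eqref{fb} and $p_\tau\le\tau^{-1/2}$, the part $|\xi|>t^\eta$ of \eqref{Z} is negligible. If $|\xi|\le t^\eta$ and $|s-s_*|>t^{5/8}$, with $s\in(-\infty,t)$, then in both (i) and (ii), for large $t$,
\begin{equation}
 p_{t-s}\big(2\sqrt2(s_*-s)-\xi\big)\le\frac1{\sqrt{t-s}}\exp\Big(-\frac{|s-s_*|^2}{8t+4|s-s_*|}\Big).
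 \label{gauss}
\end{equation}
So the integral \eqref{Z} can be restricted to $\Omega$, up to a negligible error.

\subsection*{Above the transition}

Choose $\eta<\eta_0$, and put $\Delta:=2(1-\alpha)t=2\sqrt2\,(t-s_*)=2\sqrt2\,\vartheta s_*$. On $\Omega$, for large $t$, $\Delta+\xi$ is positive and $s$ is of order $t$. By \eqref{fb}, on $\Omega$,
\begin{equation}
 f(\xi,s)=\sum_{n<N}\partial_s^nf(\xi,s_*)\frac{(s-s_*)^n}{n!}+O\big(t^{1-3N/8}\ee^{-|\xi|/4}\big).
 \label{Taylor}
\end{equation}
We use the formula $\int_0^\infty\ee^{-\theta\tau}p_\tau(z)\dd\tau=\ee^{-\sqrt\theta|z|}/(2\sqrt\theta)$, with $\theta=2+q$ and $z=\Delta+\xi$. It gives, for $q>-2$,
\begin{multline*}
 2\sqrt2\int_{-\infty}^t\ee^{q(s-s_*)}\,p_{t-s}\big(2\sqrt2(s_*-s)-\xi\big)\dd s\\
 =\Big(1+\frac q2\Big)^{-1/2}\exp\Big\{\Big(\sqrt2+\frac q{2\sqrt2}-\sqrt{2+q}\Big)\Delta+\big(\sqrt2-\sqrt{2+q}\big)\xi\Big\}.
\end{multline*}
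The factor of $\Delta$ is $\frac{q^2}{16\sqrt2}+O(q^3)$, and that of $\xi$ is $-\frac q{2\sqrt2}+O(q^2)$. The coefficient of $q^n$ is therefore a polynomial $\sum_{2i+l\le n}c_{n,i,l}\,\Delta^i\xi^l$.

Insert \eqref{Taylor} in \eqref{Z}. By the case $q=0$ of the last formula, the error term contributes $O(t^{1-3N/8})$. In the other terms we extend the $s$-integral to $(-\infty,t)$ and evaluate it, and then extend the $\xi$-integral to $\R$. By \eqref{gauss} and \eqref{fb}, both extensions cause negligible errors. Hence, uniformly in $\alpha$,
\begin{equation}
 2\sqrt2\,Z=\sum_{n<N}\ \sum_{2i+l\le n}c_{n,i,l}\,(2\sqrt2\,\vartheta s_*)^i\,f_l^{(n)}(s_*)+O(t^{1-3N/8}).
 \label{sum}
\end{equation}
Now use \eqref{fl}, noting that $\vartheta$ is bounded. The term with indices $(n,i,l,j)$ is $s_*^{\kappa-J/2}$, with $J=2(n-i)+j\ge n+j$, times a polynomial in $(\ln s_*,\vartheta)$. Its total degree is at most $i+l+\frac j2\le\frac J2$. Each $J$ arises from finitely many terms, and the expansion in (i) follows.

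Only the terms with $n-i\le1$ contribute to $J\le3$. In \eqref{sum} they add up to
$$
 f_0(s_*)-\frac14f_0'(s_*)-\frac1{2\sqrt2}f_1'(s_*)+\frac{\vartheta s_*}8f_0''(s_*) .
$$
Substituting \eqref{f0} and \eqref{f1}, and using $\beta=\frac3{4\sqrt2}-\frac23\mu$, we obtain the stated $Q_0,\dots,Q_3$.

\subsection*{The critical window}

Here $s_*=b\sqrt t$, and small values of $s$ also contribute. We use Hadamard's finite part. Suppose that near each end of $(0,\infty)$ a function is the sum of an integrable function and of finitely many terms $c\,s^q(\ln s)^k$ with $q\ne-1$. Its finite part $\fp$ is obtained by integrating over $[s_1,s_2]$, discarding the terms $s_i^{q+1}(\ln s_i)^k$, and letting $s_1\to0$ and $s_2\to\infty$. This operation is linear, extends the integral, obeys the usual rule under dilations, and vanishes on each $s^q(\ln s)^k$. Below, the exponent $-1$ never occurs because $\kappa$ is irrational. The next lemma is of a standard type \cite{Wong}.

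\begin{lemma}
\label{l:fp}
As $T\to\infty$, uniformly for $K$ in a bounded subset of the Schwartz space,
\begin{multline*}
 \int_0^\infty f_l(s)K(s/T)\dd s\simeq\sum_{j\ge0}T^{1+\kappa-j/2}\ \fp r^{\kappa-j/2}P_{l,j}(\ln T+\ln r)K(r)\dd r\\
 +\sum_{i\ge0}T^{-i}\,\frac{K^{(i)}(0)}{i!}\ \fp s^if_l(s)\dd s .
\end{multline*}
\end{lemma}

\pf For large $N$, let $\bar f$ be the sum of the terms $j<N$ in \eqref{fl}, and let $\theta:=\frac N2-\kappa-\frac54$. Up to logarithms, $s^\theta|f_l-\bar f|$ is $O(s^{-3/4})$ at $0$ and $O(s^{-5/4})$ at infinity, so it is integrable. Let $\bar K$ be the Taylor polynomial of $K$ at $0$ of degree $\lfloor\theta\rfloor$. Then $|K-\bar K|(r)\le Cr^\theta$ for all $r>0$. Take finite parts in
$$
 f_lK=\bar fK+f_l\bar K-\bar f\bar K+(f_l-\bar f)(K-\bar K),
$$
with $K$ and $\bar K$ evaluated at $s/T$. The first two terms give the two truncated sums, the third gives $0$, and the last gives $O(T^{-\theta})$. \epf

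Put $r:=s/\sqrt t$. The kernel in \eqref{Z} equals $t^{-1/2}\,p_{1-r/\sqrt t}\big(2\sqrt2(b-r)-\xi/\sqrt t\big)$. On $\Omega$, both $r/\sqrt t$ and $\xi/\sqrt t$ are $O(t^{-3/8})$. By Taylor's formula and $\partial_\tau p_\tau=p_\tau''$, the kernel is
$$
 \sum_{l+n<N}t^{-\frac{1+l+n}2}\,\xi^lK_{l,n}(r)+O(t^{-3N/8}),\qquad
 K_{l,n}(r):=\frac{(-1)^{l+n}}{l!\,n!}\,r^n\,p_1^{(l+2n)}\big(2\sqrt2(b-r)\big).
$$
By \eqref{fb}, $\nu_\rho(\Omega)=O(t^2)$. By \eqref{fb} and the Gaussian decay of $K_{l,n}$, the integral of each term of the sum outside $\Omega$ is negligible. Thus
$$
 Z=\sum_{l+n<N}t^{-\frac{1+l+n}2}\Big(\frac{l!}{\rho^{l+1}}K_{l,n}(0)+\int_0^\infty f_l(s)K_{l,n}(s/\sqrt t)\dd s\Big)+O(t^{2-3N/8}).
$$
We apply Lemma \ref{l:fp} with $T=\sqrt t$. Each $K_{l,n}^{(i)}(0)$ is $\ee^{-2b^2}$ times a polynomial in $b$, and these terms form the second series in (ii). The remaining term with indices $(l,n,j)$ is $t^{\kappa/2-J/4}$, with $J=2(l+n)+j$, times a polynomial in $\ln t$ of degree at most $l+\frac j2\le\frac J2$. For $J\le1$ we must have $l=n=0$. Since $K_{0,0}(r)=(4\pi)^{-1/2}\ee^{-2(r-b)^2}$, the values of $R_0$ and $R_1$ follow from \eqref{f0}. This proves (ii).

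\subsection*{Below the transition}

Let $\lambda$ range over a compact subset of $(\rho,\infty)$. We first show that $\nu_\lambda$ has exponential moments. Put
$$
 \Phi_s:=\ee^{(1-\lambda^2)s}\int\ee^{-\lambda y}u(y,s)\dd y,\qquad \phi_s:=\ee^{(1-\lambda^2)s}\int\ee^{-\lambda y}u(y,s)^2\dd y .
$$
Both are locally bounded in $s$, since $u(y,s)\le\int_{-\infty}^yp_s$. By \eqref{tilt}, $\Phi_s=\frac1\lambda+\int_0^s\phi_r\dd r$. As $\rho^2+2\rho=1$, we can choose $v<2$ such that $\lambda^2+v\lambda-1$ is bounded below by a positive constant. By \eqref{tails}, $u(vs,s)\le C\ee^{-cs}$ with $c>0$. Splitting the integral that defines $\phi_s$ at $y=vs$, we get
$$
 \phi_s\le u(vs,s)\,\Phi_s+\lambda^{-1}\ee^{-(\lambda^2+v\lambda-1)s}\le C\ee^{-cs}(\Phi_s+1).
$$
By Gronwall's lemma $\Phi_s$ is bounded, so $\phi_s\le C\ee^{-cs}$. We apply this at $\lambda\pm c'$ with $c'>0$ small. After decreasing $c$,
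\begin{equation}
 \ee^{(1-\lambda^2)s}\int\ee^{-\lambda y+c'|y|}\,u(y,s)^2\dd y\le C\ee^{-cs}.
 \label{expm}
\end{equation}
In particular, with $z:=y+2\lambda s$, the function $\Phi(\lambda+\zeta)=\int\ee^{-\zeta z-\zeta^2s}\dd\nu_\lambda$ is analytic near $\zeta=0$, and
\begin{equation}
 \frac{\Phi^{(2j)}(\lambda)}{(2j)!}=\sum_{l+2n=2j}\int\frac{z^l(-s)^n}{l!\,n!}\dd\nu_\lambda .
 \label{mom}
\end{equation}

With $\lambda=-\alpha$, \eqref{tilt} reads $\ee^{(1+\alpha^2)t}u(2\alpha t,t)=\int_{\{s<t\}}p_{t-s}(z)\dd\nu_\lambda$. On the set $s+|y|\le t^{1/8}$,
$$
 p_{t-s}(z)=\sum_{l+n<N}\frac{z^l(-s)^n}{l!\,n!}\,p_t^{(l+2n)}(0)+O(t^{-3N/8}).
$$
By \eqref{expm}, the complement of this set contributes negligibly, both to the integral of the kernel and to that of each term of the sum. The odd derivatives of $p_t$ vanish at $0$, and
$$
 p_t^{(2j)}(0)=\frac1{\sqrt{4\pi t}}\,\frac{(-1)^j(2j)!}{j!\,(4t)^j}.
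$$
Together with \eqref{mom}, this gives (iii), and completes the proof of Theorem \ref{t:BBM}.

\section{Conclusion and remarks}
\label{s:concl}

The transition at $\alpha=-\rho$, found in \cite{DS1} as a singularity of the rate function, changes the whole expansion. Above it, the expansion proceeds in powers of $t^{-1/2}$ with logarithms. Below it, only powers of $t^{-1}$ occur. In the critical window two series coexist, and their exponents never coincide: one comes from the large-time behaviour of the front, and the other from the solution at finite times.

The first correction is large. At $\alpha=0$, Theorem \ref{t:BBM} says that the equivalent of \cite{DS2,CHM} must be multiplied by about $1+4.07/\sqrt t$. This should be kept in mind when the exponent $\kappa$ is estimated numerically.

Equations \eqref{Y}, \eqref{phi} and \eqref{rec} determine all the $\delta_j$ and $Y_j$ recursively from $F$, apart from the constant term of $\delta_j$ for each even $j$. We have no closed form for these constants, nor for $B$, $c_2$ and $c_3$. We make no claim about the convergence of the series, and we have not treated the intermediate scales $t^{-1/2}\ll|\alpha+\rho|\ll1$.

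Leading-order predictions for branching random walks are given in \cite{DS2}, and it is noted in \cite{BBD2} that the integral identity adapts to other front equations. An analogue of Lemma \ref{l:reg} would be the first step towards complete expansions for those models.

\begin{thebibliography}{99}

\bibitem{BBD1} Berestycki, J., Brunet, \'E. and Derrida, B. (2018). Exact solution and precise asymptotics of a Fisher--KPP type front. {\it J. Phys. A} {\bf 51}, 035204.

\bibitem{BBD2} Berestycki, J., Brunet, \'E. and Derrida, B. (2018). A new approach to computing the asymptotics of the position of Fisher-KPP fronts. {\it EPL} {\bf 122}, 10001.

\bibitem{Bramson78} Bramson, M. (1978). Maximal displacement of branching Brownian motion. {\it Comm. Pure Appl. Math.} {\bf 31}, 531--581.

\bibitem{Bramson83} Bramson, M. (1983). Convergence of solutions of the Kolmogorov equation to travelling waves. {\it Mem. Amer. Math. Soc.} {\bf 44}, no.~285.

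\bibitem{Brunet} Brunet, \'E. (2023). Ahead of the Fisher--KPP front. {\it Nonlinearity} {\bf 36}, 5541--5567.

\bibitem{CHM} Chen, X., He, H. and Mallein, B. (2020). Branching Brownian motion conditioned on small maximum. arXiv:2007.00405.

\bibitem{DS1} Derrida, B. and Shi, Z. (2017). Large deviations for the rightmost position in a branching Brownian motion. arXiv:1702.08505.

\bibitem{DS2} Derrida, B. and Shi, Z. (2017). Slower deviations of the branching Brownian motion and of branching random walks. arXiv:1705.02277.

\bibitem{EvS} Ebert, U. and van Saarloos, W. (2000). Front propagation into unstable states: universal algebraic convergence towards uniformly translating pulled fronts. {\it Physica D} {\bf 146}, 1--99.

\bibitem{Graham} Graham, C. (2019). Precise asymptotics for Fisher--KPP fronts. {\it Nonlinearity} {\bf 32}, 1967--1998.

\bibitem{HNRR} Hamel, F., Nolen, J., Roquejoffre, J.-M. and Ryzhik, L. (2013). A short proof of the logarithmic Bramson correction in Fisher-KPP equations. {\it Netw. Heterog. Media} {\bf 8}, 275--289.

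\bibitem{KPP} Kolmogorov, A., Petrovskii, I. and Piskunov, N. (1937). \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique. {\it Bull. Univ. \'Etat Moscou A} {\bf 1}, 1--25.

\bibitem{LSU} Ladyzhenskaya, O.A., Solonnikov, V.A. and Ural'tseva, N.N. (1968). {\it Linear and Quasi-linear Equations of Parabolic Type.} Amer. Math. Soc., Providence.

\bibitem{McKean} McKean, H.P. (1975). Application of Brownian motion to the equation of Kolmogorov-Petrovskii-Piskunov. {\it Comm. Pure Appl. Math.} {\bf 28}, 323--331.

\bibitem{NRR1} Nolen, J., Roquejoffre, J.-M. and Ryzhik, L. (2016). Convergence to a single wave in the Fisher-KPP equation. arXiv:1604.02994.

\bibitem{NRR2} Nolen, J., Roquejoffre, J.-M. and Ryzhik, L. (2016). Refined long time asymptotics for Fisher-KPP fronts. arXiv:1607.08802.

\bibitem{Wong} Wong, R. (1989). {\it Asymptotic Approximations of Integrals.} Academic Press, Boston.

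\end{thebibliography}

\end{document}
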